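\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,float,hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\DD}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
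\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Classification of proper quasi-homogeneous domains in Nagano spaces of non-real type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M=G/P$ be the Nagano space of a 3-graded real simple Lie algebra. Suppose that $M$ has rank at least $2$ and is of non-real type. We classify the domains $\Omega\subset M$ which are bounded in an affine chart and on which the stabilizer of $\Omega$ in $G$ acts cocompactly. Up to the action of $G$ there is only one, namely the non-compact dual of $M$.

In particular, for $p,q\geq 2$, the matrix ball is the only such domain in the quaternionic Grassmannian $\Gr_p(\HH^{p+q})$. This proves the quaternionic case of a conjecture of van Limbeek and Zimmer, without its hypotheses of convexity and discreteness.
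\end{abstract}

\section{Introduction}

Let $\g=V^-\oplus\fl\oplus V$ be a real simple Lie algebra, graded by an element $E$ for which $\ad E$ has the eigenvalues $-1,0,1$ on the three summands. Let $G$ be the adjoint group of $\g$ and let $P$ be the normalizer of $V^-\oplus\fl$. The flag manifold $M:=G/P$ is called a \emph{Nagano space}. We write $o$ for its base point. The map $x\mapsto\exp(x)o$ identifies $V$ with a dense open subset of $M$, whose translates are the \emph{affine charts}.

A connected open set $\Omega\subset M$ is a \emph{proper domain} if its closure lies in an affine chart. It is \emph{quasi-homogeneous} if
\[\Aut(\Omega):=\{g\in G: g\Omega=\Omega\}\]
acts cocompactly on $\Omega$, and \emph{divisible} if a discrete subgroup of $\Aut(\Omega)$ does.

There is always one example. For a Cartan involution $\theta$ with $\theta E=-E$, put
\begin{equation}\label{eq:hstar}
\fh_*:=\fl^\theta\oplus\{x-\theta x: x\in V\}.
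\end{equation}
The orbit $\DD$ of $o$ under the corresponding connected subgroup is a proper domain. It is the Riemannian symmetric space of non-compact type dual to $M$ (cf.\ \cite{Na65}). In a Grassmannian, $\DD$ is the set of matrices of operator norm less than $1$.

In this article we ask whether there are other examples. Two numbers matter: the rank of $M$ as a compact symmetric space, and the multiplicity $k$ of the highest restricted root of $\g$. Following \cite{Ga26}, we say that $M$ is of \emph{real type} if $k=1$. In rank $1$ there are many non-symmetric examples, such as divisible convex sets in real projective space and quasi-Fuchsian discs in the Riemann sphere. By the list in \cite{KN64}, the Nagano spaces with rank at least $2$ and $k\geq2$ are those of Table~\ref{tab}. Our main result shows that they are rigid.

\begin{thm}\label{thm:main}
Let $M$ be a Nagano space of non-real type and of rank at least $2$. Then every proper quasi-homogeneous domain $\Omega\subset M$ is of the form $g\DD$ for some $g\in G$. The Lie algebra of $\Aut(\Omega)$ is conjugate to $\fh_*$, which is listed in {\rm Table~\ref{tab}}.
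\end{thm}

\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\g$ & $M$ & $k$ & $\fh_*$ & \\
\hline
$\mathfrak{sl}(p+q,\HH)$ & $\Gr_p(\HH^{p+q})$ & $4$ & $\mathfrak{sp}(p,q)$ & $p,q\geq2$\\
$\mathfrak{sp}(n,n)$ & Lagrangians in $\HH^{n,n}$ & $3$ & $\mathfrak{sp}(2n,\C)$ & $n\geq2$\\
\hline
$\mathfrak{sl}(p+q,\C)$ & $\Gr_p(\C^{p+q})$ & $2$ & $\mathfrak{su}(p,q)$ & $p,q\geq2$\\
$\mathfrak{sp}(2n,\C)$ & Lagrangians in $\C^{2n}$ & $2$ & $\mathfrak{sp}(2n,\R)$ & $n\geq2$\\
$\mathfrak{so}(n+2,\C)$ & quadric & $2$ & $\mathfrak{so}(2,n)$ & $n\geq3$\\
$\mathfrak{so}(2n,\C)$ & spinor variety & $2$ & $\mathfrak{so}^*(2n)$ & $n\geq4$\\
$\mathfrak e_6(\C)$ & complex Cayley plane & $2$ & $\mathfrak e_{6(-14)}$ & \\
$\mathfrak e_7(\C)$ & Freudenthal variety & $2$ & $\mathfrak e_{7(-25)}$ & \\
\hline
\end{tabular}
\caption{The Nagano spaces of non-real type and of rank at least $2$.}
\label{tab}
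\end{table}

\begin{cor}\label{cor:main}
Let $M$ be as above. If a closed connected manifold has a $(G,M)$-structure whose developing image is bounded in an affine chart, then it is a quotient of $\DD$ by a cocompact lattice of $\Aut(\DD)$.
\end{cor}

The problem comes from the attempt to extend the theory of divisible convex sets to other flag manifolds. Van Limbeek and Zimmer conjectured that, for $p,q\geq2$ and $\K\in\{\R,\C,\HH\}$, every convex divisible domain in $\Gr_p(\K^{p+q})$ is symmetric \cite[Conj.\ 1.7]{LZ19}; see also \cite[Conj.\ 2.6]{Zi18}. They proved this for $\Gr_p(\R^{2p})$. The more general question whether proper divisible domains are symmetric is formulated in \cite[\S 1.2]{Ga24}. It has a positive answer for the Shilov boundaries of hermitian symmetric spaces of tube type \cite{Ga24} and for the Einstein universes \cite{CG24}. Further rigidity phenomena in higher rank are established in \cite{Ga26}. All these results concern spaces of real type, which we do not treat here.

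For complex $\g$, convex divisible domains are symmetric by a theorem of Frankel \cite{Fr89}. For divisible domains, convexity can be avoided by applying the work of Kobayashi and Ochiai \cite{KO81} to a K\"ahler--Einstein metric on a compact quotient. These tools are not available for the two quaternionic families. There, the only earlier statement that we know is the remark in \cite{LZ19} that a convex divisible domain in a quaternionic Grassmannian has a non-discrete automorphism group. Theorem~\ref{thm:main} settles both families, and its proof is the same for all rows of Table~\ref{tab}.

Our use of the Peirce decomposition parallels an idea from Oeh's classification of 3-graded causal subalgebras \cite[Sec.\ 3.1, 3.2]{Oe20}. He intersects an invariant cone with an eigenspace of an arbitrary hyperbolic element. Positivity forces the diagonal Peirce components to control the off-diagonal ones. As a result, the hyperbolic element can be replaced by one that belongs to an idempotent and defines a 5-grading, and the intersection is a whole face of a symmetric cone.

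In this analogy, $\Omega$ stands in place of the cone, and a divergent family of automorphisms in place of the hyperbolic element. At a boundary point with an inner ball, a Peirce relation forces this family to stay at bounded distance from the one-parameter group of a 5-grading (Theorem~\ref{thm:five}). The associated Peirce projection then maps $\Omega$ onto a face (Proposition~\ref{prop:regular}).

The main difficulty in non-real type is that supporting Schubert varieties have codimension $k\geq2$. They give no a priori regularity of $\partial\Omega$, which could be fractal as in the quasi-Fuchsian case. We overcome this by comparing different faces.

The rescaling of domains goes back to \cite{Be60}, \cite{Fr89} and \cite{LZ19}, and the systematic use of photons is taken from \cite{Ga24} and \cite{Ga26}. The comparison of faces is modelled on the perspectivities of a spherical building \cite{Ti74}, and Lemma~\ref{lem:transport} is a variant of Bony's invariance theorem \cite{Bo69}.

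\subsection*{Content of this article}

Section~\ref{sec:prelim} collects the facts on Peirce decompositions, photons and proper domains that we need. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. We reduce the rescaling to a 5-grading in Section~\ref{sec:five} and study faces in Section~\ref{sec:faces}. In Section~\ref{sec:slices} we show that $\Omega$ is invariant under many root groups (Theorem~\ref{thm:root}). We identify the Lie algebra of $\Aut(\Omega)$ in Section~\ref{sec:proof}.

\subsection*{Notation}

\begin{itemize}
\item Throughout, $\g$ is one of the Lie algebras in Table~\ref{tab}, and $\kappa$ is its Killing form. We write $gX$ for $\Ad(g)X$. We put $K:=G^\theta$, and $L$ is the centralizer of $E$ in $G$.
\item $\check M$ is the flag manifold opposite to $M$. Its base point $\xi_0$ has the stabilizer $L\exp(V)$. We write $x\pitchfork\xi$ if $x\in M$ and $\xi\in\check M$ are transverse, and $Z_\xi:=\{x\in M: x\not\pitchfork\xi\}$. Thus $V=M\setminus Z_{\xi_0}$.
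\item For a point $x$ of $M$ or $\check M$, we denote its isotropy algebra by $\fp_x$ and the nilradical of $\fp_x$ by $\fn_x$. The form $\kappa$ identifies $\fn_x$ with the cotangent space at $x$.
\item The letters $C$ and $c$ stand for positive constants which may change from line to line.
\end{itemize}

\section{Peirce decompositions, photons, and proper domains}\label{sec:prelim}

\subsection{The Peirce decomposition}

Let $\fa\subset\g^{-\theta}$ be a maximal abelian subspace containing $E$. Choose positive restricted roots such that the roots of $V$ are positive. Let $\mu$ be the highest root and let $h:=\mu^\vee$ be its coroot. The eigenspaces $\g_j$ of $\ad h$ form a 5-grading $\g=\g_{-2}\oplus\dots\oplus\g_2$, where $\g_2=\g^\mu$ has dimension $k$. With
\[V_j:=V\cap\g_j,\qquad V_j^-:=\theta V_j,\qquad U:=\fl\cap\g_1,\]
we obtain the \emph{Peirce decomposition} $V=V_2\oplus V_1\oplus V_0$, and $\g_1=V_1\oplus U$. Here $V_2=\g_2$, the space $U$ is abelian, and $V_0\neq\{0\}$ because $M$ has rank at least $2$.

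We write the points of $V$ as $x=(z,w,y)$. The elements $a_t:=\exp((\log t)h)$ and $\exp(u)$, $u\in U$, act by
\begin{equation}\label{eq:action}
a_tx=(t^2z,tw,y),\qquad \exp(u)x=\bigl(z+[u,w]+\tfrac12[u,[u,y]],\ w+[u,y],\ y\bigr).
\end{equation}
We scale the scalar product $-\kappa(\cdot,\theta\,\cdot)$ so that $[X,\theta X]=-|X|^2h$ for $X\in\g_2$.

\begin{lem}\label{lem:peirce}
\begin{enumerate}
\item[\rm(a)] For every root $\beta$ of $V_1$ there is a long root $\gamma$ of $V_0$ with $\beta(\gamma^\vee)=1$. Then $\beta':=\mu+\gamma-\beta$ is a root of $V_1$. In particular, $[V_0^-,V_1]\neq\{0\}$.
\item[\rm(b)] If $u\in U$ commutes with $\g^\gamma$ for all long roots $\gamma$ of $V_0$, then $u=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For Grassmannians, the roots of $V$ are the positions $(i,j)$ of a matrix, with $\mu=(1,1)$. We take $\gamma=(2,j)$ for $\beta=(1,j)$ and $\gamma=(i,2)$ for $\beta=(i,1)$. In type $C_n$, we take $\gamma=2\varepsilon_j$ for $\beta=\varepsilon_1+\varepsilon_j$. For spinor varieties, we have $\beta=\varepsilon_i+\varepsilon_j$ with $i\leq2<j$, and we take $\gamma=\varepsilon_j+\varepsilon_{j'}$ with $j'>2$, $j'\neq j$. For quadrics, $\mu=\varepsilon_1+\varepsilon_2$ and we take $\gamma=\varepsilon_1-\varepsilon_2$. The systems $E_6$ and $E_7$ contain a quadric as a subsystem, and the stabilizer of $\mu$ in the Weyl group of $\fl$ is transitive on the roots of $V_1$. In all cases $\beta'=-s_\mu s_\gamma\beta$ is a root.

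(b) The roots of $U$ are the differences $\mu-\beta$. For $\gamma$ as in (a), we have $(\mu-\beta)(\gamma^\vee)=-1$. Hence the bracket with a non-zero element of $\g^\gamma$ is injective on $\g^{\mu-\beta}$.
\end{proof}

\begin{lem}\label{lem:clifford}
\begin{enumerate}
\item[\rm(a)] For $0\neq\nu\in V_2^*$, the form $\nu([\cdot,\cdot])$ is symplectic on $\g_1$. In particular, it pairs $U$ and $V_1$ non-degenerately.
\item[\rm(b)] If $\nu,\nu'\in V_2^*$ are orthogonal and have the same non-zero length, then there is an orthogonal complex structure $J$ on $V_1$ with $\nu([u,w])=\nu'([u,Jw])$ for all $u\in U$ and $w\in V_1$.
\item[\rm(c)] For $X,Z\in\g_2$, we have $[[X,\theta Z],X]=2|X|^2Z-4\langle X,Z\rangle X$.
\end{enumerate}
\end{lem}
\begin{proof}
For $Y\in\g_{-2}$, let $A_Y:=\ad Y:\g_1\to\g_{-1}$. It maps $V_1$ into $\theta U$, and $\mathfrak{sl}_2$-theory gives $A_Y^*A_Y=|Y|^2$. This proves (a). For orthonormal $Y,Y'$, polarization shows that the orthogonal map $J:=A_{Y'}^{-1}A_Y$ is skew-symmetric, which proves (b). For (c), differentiate $[[X,\theta X],X]=-2|X|^2X$ in the direction $Z$ and use $[X,Z]=0$.
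\end{proof}

\subsection{Photons and projections}

Let $\cR$ be the set of conjugates of $\fr_+:=\g_2$. It is the flag manifold of the parabolic subgroup $Q=G^hN$, where $G^h$ is the centralizer of $h$ and $N:=\exp(\g_1\oplus\g_2)$. We put $\fr_-:=\g_{-2}$ and call the $G$-translates of the pair $(\fr_+,\fr_-)$ \emph{opposite}.

The Iwasawa decomposition shows that every $g\in G$ maps $\fr\in\cR$ conformally onto $g\fr$. The union of all $\fr\in\cR$ is closed in $\g$, and
\begin{equation}\label{eq:inner}
\fr=(\ad X)^2\g\qquad\text{for }0\neq X\in\fr.
\end{equation}

Fix a unit vector $X\in\g_2$ and put $s:=\exp(X)\exp(\theta X)\exp(X)$. This element represents the reflection $s_\mu$. It fixes $V_0$ and $V_0^-$ pointwise, and $sV^-=V_2\oplus U\oplus V_0^-$. The closure of $V_2$ in $M$ is the $k$-sphere $V_2\cup\{so\}$. Its $G$-translates are called \emph{photons}.

For $\fr\in\cR$, we define
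\[M^\fr:=\{x\in M:\fr\not\subset\fp_x\},\qquad M_\fr:=\{x\in M:\fr\subset\fn_x\},\]
and likewise $\check M^\fr$ and $\check M_\fr$. For $\fr=\fr_\pm$ we write $M^\pm$, $M_\pm$, and so on. All long roots of $V$ are conjugate under the Weyl group of $\fl$. The Bruhat decomposition therefore gives
\[M_-=G^ho,\qquad M^+=NM_-,\qquad M_+=sM_-,\qquad \check M_+=G^h\xi_0,\qquad \check M^+=N\check M_- .\]
The group $N$ fixes $M_+$ and $\check M_+$ pointwise. The spaces $M_-$ and $\check M_+$ are opposite flag manifolds of $G^h$, with the affine charts $V_0=M_-\cap V$ and $\exp(V_0^-)\xi_0$.

For $x\in M^\fr$, the orbit $\exp(\fr)x$ is a photon with one point removed. We denote this point by $\pi_\fr(x)\in M_\fr$, and we define $\pi_\fr:\check M^\fr\to\check M_\fr$ in the same way. These maps are open, and they are equivariant in the pair $(\fr,x)$. Explicitly, $\pi_+(ny)=sy$ for $n\in N$ and $y\in M_-$. If $\fr$ and $\fr'$ are opposite, then $\pi_\fr:M_{\fr'}\to M_\fr$ is a bijection with inverse $\pi_{\fr'}$.

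We also use the \emph{Peirce projection}
\[\pr:M^+\to M_-,\qquad ny\mapsto y,\]
which is given on $V$ by $\pr(z,w,y)=y$. For $t\to0$, we have
\begin{equation}\label{eq:dyn}
a_tx\to\pr(x)\quad(x\in M^+),\qquad a_t^{-1}x\to s\pi_-(x)\quad(x\in M^-).
\end{equation}
Finally, we put $\xi_1:=s\xi_0$, and for $\eta\in V_0^-$ we define
\[\xi_\eta:=\exp(\eta)\xi_1\qquad\text{and}\qquad q_\eta(w):=\tfrac12[[\eta,w],w]\in V_2\quad(w\in V_1).\]
In this notation, the point which belongs to $\eta=0$ is $\xi_1$.

\begin{lem}\label{lem:photon}
\begin{enumerate}
\item[\rm(a)] Every point transverse to a point of $M_\fr$ lies in $\check M^\fr$, and the same holds with $M$ and $\check M$ exchanged. For $x\in M^\fr$ and $\xi\in\check M^\fr$, we have $\pi_\fr(x)\pitchfork\xi$ if and only if $x\pitchfork\pi_\fr(\xi)$.
\item[\rm(b)] The photons through $o$ are the closures of the spaces $\ell V_2$, $\ell\in L$, and these spaces span $V$. A photon which is not contained in $Z_\xi$ meets $Z_\xi$ in exactly one point $b$, and the pair $(b,\xi)$ is a $G$-translate of $(o,\xi_1)$.
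\item[\rm(c)] If $\pi_-(x)=o$, then the points of $\check M_-$ transverse to $x$ are exactly the $\xi_\eta$, $\eta\in V_0^-$.
\item[\rm(d)] Near $o$, the set $Z_{\xi_\eta}$ is the graph $z=\varphi_\eta(w,y)$ of a smooth function with $|\varphi_\eta(w,y)|\leq C|w|^2$, locally uniformly in $\eta$. Moreover, $\varphi_\eta(w,0)=q_\eta(w)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $x\pitchfork\xi$, then $\fn_x\cap\fp_\xi=\{0\}$. This gives the first claim. For the second one, let $\fr=\fr_+$. Applying $N$, we may assume that $x\in M_-$ and $\xi\in\check M_-$. Then $\pi_+x=sx$, $\pi_+\xi=s\xi$, and $s^2x=x$.

(b) The group $\exp(V_1^-\oplus V_0^-)$ fixes $V_2$ pointwise, so $\exp(V^-)$ preserves the photon $\ol{V_2}$. Since $P=L\exp(V^-)$ and $L$ is irreducible on $V$, the first claim follows. If a photon contains a point $x\pitchfork\xi$, we may assume that $(x,\xi)=(o,\xi_0)$ and that the photon is $\ol{V_2}$. Then $b=so$.

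(c) Using the group $sNs^{-1}$, we may assume that $x=so$. Now apply $s^{-1}$.

(d) The group $s^{-1}\exp(V_1\oplus V_0)s=\exp(\theta U\oplus V_0)$ preserves the chart $V$. Hence $s^{-1}(z,w,y)\in V$ if and only if $s^{-1}z\in V$, that is, if and only if $z\neq0$. So $Z_{\xi_1}\cap V=V_1\oplus V_0$. The element $\exp(\eta)$ fixes $o$, has trivial derivative there, and commutes with $a_t$. Thus $Z_{\xi_\eta}$ is a graph near $o$ with $\varphi_\eta(tw,y)=t^2\varphi_\eta(w,y)$. Finally, $\exp(\eta)\exp(w)o=\exp(w+[\eta,w])o=(q_\eta(w),w,0)$.
\end{proof}

\subsection{Proper quasi-homogeneous domains}

From now on, $\Omega\subset M$ is a proper quasi-homogeneous domain, $H:=\Aut(\Omega)$, and $\fh$ is the Lie algebra of $H$. We put
\[\Omega^*:=\{\xi\in\check M: Z_\xi\cap\Omega=\emptyset\},\qquad \Omega^\circ:=\{\xi\in\check M: Z_\xi\cap\ol\Omega=\emptyset\}.\]
The set $\Omega^\circ$ is open and non-empty. By Lemma~\ref{lem:photon}(b), $\ol\Omega$ contains no photon. We will often use the following principle, also for the flag manifolds of $G^h$:
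\begin{equation}\label{eq:open}
\text{an open set which is transverse to a set $S$ is transverse to $\ol S$.}
\end{equation}
It holds because a convergent sequence in a flag manifold has the form $g_j\xi$ with $g_j\to1$. In particular, $\Omega^*$ is compact.

\begin{thm}[Zimmer {\cite[\S 1.2 and Thm.\ 1.12]{Zi18}}]\label{thm:zimmer}
The group $H$ is closed and acts properly on $\Omega$. Every point of $\partial\Omega$ lies on $Z_\xi$ for some $\xi\in\Omega^*$.
\end{thm}

We identify the set $\cX$ of translates of $\Omega$ with $G/H$. So $D_j\to D$ in $\cX$ means that $D_j=g_jD$ with $g_j\to1$. Let $L=AN_L(K\cap L)$ be the Iwasawa decomposition for our choice of positive roots.

\begin{lem}\label{lem:frame}
There are a compact set $\cK\subset\cX$ and constants $r_0,R_0>0$ with the following properties.
\begin{enumerate}
\item[\rm(a)] Every $D\in\cK$ lies in $V$ and contains the ball of radius $r_0$ around $0$. For no $\ell\in L$ does it contain the ball of radius $R_0$ around $0$ in $\ell V_2$.
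\item[\rm(b)] If $D\in\cX$ lies in $V$ and $x\in D$, then $\ell^{-1}(D-x)\in\cK$ for some $\ell\in AN_L$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $S\subset\Omega$ be compact with $HS=\Omega$. Then $S\times\Omega^*$ is a compact set of transverse pairs, and the transverse pairs form the orbit $G/L$. So $S\times\Omega^*=S'(o,\xi_0)$ for a compact set $S'\subset G$ with $S'(K\cap L)=S'$. We put $\cK:=\{g^{-1}\Omega: g\in S'\}$. Now (a) follows from compactness, because the closure of an element of $\cX$ contains no photon.

For (b), write $D=g_1\Omega$. Then $(x,\xi_0)=g_1\gamma g(o,\xi_0)$ with $\gamma\in H$ and $g\in S'$. Hence $g_1\gamma g=\exp(x)\ell$ with $\ell\in L$, and $\ell^{-1}(D-x)=g^{-1}\Omega$. The $K\cap L$-part of $\ell$ can be absorbed into $g$.
\end{proof}

\section{The automorphism group of a quasi-homogeneous domain}\label{sec:main}

We replace $\Omega$ by a $G$-translate whenever this is convenient.

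\subsection{Regular boundary points and the 5-grading}\label{sec:five}

\begin{definition}
A point $b\in\partial\Omega$ is \emph{regular} if $\Omega$ contains a domain with $C^2$ boundary passing through $b$. We denote an inner conormal of this domain at $b$ by $\nu\in\fn_b$.
\end{definition}

A boundary point which is nearest to some point of $\Omega$ is regular. So the regular points are dense in $\partial\Omega$.

\begin{lem}\label{lem:hull}
Let $b$ be regular. Then all $Z_\xi$ with $\xi\in\Omega^*$ and $b\in Z_\xi$ are smooth at $b$. They have the same conormal space $\fr(b)\in\cR$, and $\nu\in\fr(b)$.

After a translation by $G$, we may assume that $\Omega$ is bounded in $V$, that $b=o$, and that $\fr(b)=\fr_-$. Then $\nu$ depends only on $z$, we have $\Omega\subset M^-$, and there is $\varepsilon>0$ with
\begin{equation}\label{eq:hull}
\{(z,w,y): |(z,w,y)|<\varepsilon,\ \nu(z)>C(|z|^2+|w|^2)\}\subset\Omega.
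\end{equation}
\end{lem}
\begin{proof}
{\bf Step 1:} Let $\Omega$ be bounded in $V$ and $b=o$. Then $\Omega$ contains a small open ball which has $o$ on its boundary, and therefore
\begin{equation}\label{eq:ball}
\nu(x)\leq C|x|^2\qquad\text{for all small }x\notin\Omega.
\end{equation}
The set $\Xi:=\{\xi\in\Omega^*: o\in Z_\xi\}$ is compact, and it is non-empty by Theorem~\ref{thm:zimmer}. By Lemma~\ref{lem:photon}(b), some photon through $o$ enters the ball, and hence $\Xi\subset P\xi_1$.

Since $\exp(V_2^-\oplus V_1^-)$ fixes $\xi_1$, every $\xi\in\Xi$ has the form $\ell\xi_\eta$ with $\ell\in L$. So $Z_\xi$ is smooth at $o$ with the conormal space $\ell\fr_-$. This space contains $\nu$ by \eqref{eq:ball}, and it is determined by $\nu$ by \eqref{eq:inner}. Applying an element of $L$, we may assume that it equals $\fr_-$. By Lemma~\ref{lem:photon}(c), $\Xi$ then consists of points $\xi_\eta$. Lemma~\ref{lem:photon}(a) gives $\Omega\subset M^-$.

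{\bf Step 2:} The points $\exp(\zeta+u)\xi_\eta$ with $\zeta\in V_2$, $u\in U$, $\eta\in V_0^-$ form an affine chart of $\check M$. Let $\xi\in\Omega^*$ be such that $Z_\xi$ meets a small neighborhood of $o$. By compactness, $\xi$ has this form, with $\eta$ bounded and with $\zeta,u$ as small as we wish. By \eqref{eq:action} and Lemma~\ref{lem:photon}(d), $Z_\xi$ is a graph near $o$ of the form
\begin{equation}\label{eq:graph}
z=\zeta+[u,w]+O\bigl(|u|^2|y|+|w|^2\bigr).
\end{equation}
By Lemma~\ref{lem:clifford}(a), we can choose $w'$ with $|w'|=\delta|u|$ and $\nu([u,w'])\geq c\delta|u|^2$. We apply \eqref{eq:ball} to the point of $Z_\xi$ over $(w',0)$. For a sufficiently small fixed $\delta$, this gives
\[\nu(\zeta)\leq-c|u|^2+C|\zeta|^2.\]
Now let $(z,w,y)\in Z_\xi$ be any small point. By \eqref{eq:graph}, we have $|\zeta|\leq|z|+C(|u|^2+|w|^2)$, and hence
\[\nu(z)\leq-c|u|^2+C\bigl(|z|^2+|u|^4+|u||w|+|u|^2|y|+|w|^2\bigr)\leq C(|z|^2+|w|^2).\]
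So, for suitable constants, the convex set in \eqref{eq:hull} meets no $Z_\xi$ with $\xi\in\Omega^*$. By Theorem~\ref{thm:zimmer}, it does not meet $\partial\Omega$. As it meets $\Omega$, it is contained in $\Omega$.
\end{proof}

The next theorem is our counterpart of the reduction to 5-gradings in \cite{Oe20}. Its proof uses Lemma~\ref{lem:peirce}(a), and hence the assumption on the rank.

\begin{thm}\label{thm:five}
In the situation of {\rm Lemma~\ref{lem:hull}}, choose $e\in V_2$ with $\nu(e)=1$. Then every sequence $t_j\to0$ has a subsequence along which $a_{t_j}^{-1}\Omega$ converges in $\cX$. The limit $D$ satisfies $e\in D\subset V$.
\end{thm}
\begin{proof}
Put $D_t:=a_t^{-1}\Omega-e$. For small $t$, the domain $D_t$ contains a fixed ball around $0$ by \eqref{eq:hull}. It does not contain $-e$, and $\pr(D_t)=\pr(\Omega)$ is bounded. Choose $\ell_t\in AN_L$ with $\ell_t^{-1}D_t\in\cK$. It suffices to show that $\ell_t$ stays in a compact subset of $L$.

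The map $\ell_t^{-1}$ is conformal on each space $\ell V_2$. By Lemma~\ref{lem:frame}(a), it is bounded on these spaces, and hence on $V$.

The map $\ell_t$ is triangular on $V$ and preserves $V_2$ and $V_2\oplus V_1$. Let $c_t^\beta$ be its diagonal entry for the root $\beta$, so that $\beta\mapsto c_t^\beta$ is multiplicative. The bound on $\ell_t^{-1}$ gives $c_t^\beta\geq c$ for all roots $\beta$ of $V$. Since $-e\notin D_t$, we have $|\ell_t^{-1}e|\geq r_0$, and thus $c_t^\mu\leq C$. Since $D_t$ contains the image under $\ell_t$ of the ball of radius $r_0$, and $\pr(D_t)$ is bounded, we have $c_t^\gamma\leq C$ for all roots $\gamma$ of $V_0$.

For a root $\beta$ of $V_1$, Lemma~\ref{lem:peirce}(a) now yields
\[c_t^\beta c_t^{\beta'}=c_t^\mu c_t^\gamma\leq C.\]
So all diagonal entries are bounded, and so is $\det(\ell_t|_V)$. Together with the bound on $\ell_t^{-1}$, this bounds $\ell_t$.
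\end{proof}

\begin{cor}\label{cor:flat}
Let $b$ be regular. If a neighborhood of $b$ in some photon is contained in $\ol\Omega$, then this photon is contained in $M_{\fr(b)}$.
\end{cor}
\begin{proof}
We normalize as in Lemma~\ref{lem:hull}. The photon is the closure of some $\ell V_2$. If $\ell V_2\not\subset V_0$, then the conformal factor of $a_t^{-1}$ on $\ell V_2$ tends to infinity as $t\to0$. The closure of a limit $D$ from Theorem~\ref{thm:five} then contains a photon, which is impossible.
\end{proof}

\subsection{Faces and perspectivities}\label{sec:faces}

\begin{definition}
Let $\Lambda$ be the set of all $\fr\in\cR$ with $\Omega\subset M^\fr$ and $\pi_\fr(\Omega)\subset\ol\Omega$. For $\fr\in\Lambda$, we call $F_\fr:=\pi_\fr(\Omega)$ the \emph{face} of $\fr$.
\end{definition}

A face is open in $M_\fr$ and is contained in $\partial\Omega$. By Lemma~\ref{lem:photon}(a),
\begin{equation}\label{eq:dualface}
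\Omega^\circ\subset\check M^\fr\qquad\text{and}\qquad\pi_\fr(\Omega^\circ)\subset\Omega^*\qquad\text{for }\fr\in\Lambda.
\end{equation}
The set $\Lambda$ is closed. Indeed, let $g_j\fr\in\Lambda$ with $g_j\to1$, and let $x\in\Omega$. Then $g_jx\in\Omega$ for large $j$. Hence $x\in M^\fr$ and $g_j\pi_\fr(x)\in\ol\Omega$.

\begin{lem}\label{lem:proj}
Suppose that $\Omega\subset M^+$ and $\Omega^\circ\subset\check M^+$. Then every boundary point of $\pr(\Omega)$ in $M_-$ fails to be transverse to some point of $\ol{\pi_+(\Omega^\circ)}$.
\end{lem}
\begin{proof}
Let $x_j\in\Omega$ be such that $\pr(x_j)\to y$, where $y$ is transverse to the compact set $S:=\ol{\pi_+(\Omega^\circ)}$. We have to show that $y\in\pr(\Omega)$.

Write $x_j=\gamma_jx_j'$ with $\gamma_j\in H$, and $\gamma_j=g_jk_j$ with $g_j\in Q$ and $k_j\in K$. We may assume that $x_j'\to x'\in\Omega$ and $k_j\to k_\infty$. The domains $k_j\Omega=g_j^{-1}\Omega$ satisfy the two hypotheses of the lemma, and therefore so does their limit $k_\infty\Omega$. Hence there are a neighborhood $O$ of $\pr(k_\infty x')$ and a non-empty open set $\check O\subset\check M_+$ such that, for large $j$,
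\[O\subset\pr(k_j\Omega)\qquad\text{and}\qquad\check O\subset\pi_+(k_j\Omega^\circ).\]
Let $m_j$ be the $G^h$-component of $g_j$. Then $m_jO\subset\pr(\Omega)$ and $m_j\check O\subset S$.

Choose convergent sequences $\alpha_j,\alpha_j'\in G^h$ with $\alpha_jo=\pr(x_j)$ and $\alpha'_jo=\pr(k_jx_j')$. Then $\psi_j:=\alpha_j^{-1}m_j\alpha_j'$ fixes $o$, so that $\psi_j=\exp(\eta_j)\ell_j$ with $\eta_j\in V_0^-$ and $\ell_j\in L\cap G^h$. On the chart $V_0^-\cong\exp(V_0^-)\xi_0$, it acts by $\eta\mapsto\eta_j+\ell_j\eta$.

For large $j$, the sets $\alpha_j^{-1}S$ lie in a fixed bounded subset of this chart, because $y$ is transverse to $S$. The sets $\alpha_j'^{-1}\check O$ contain a fixed ball. Hence $\eta_j$ and $\ell_j|_{V_0^-}$ are bounded. By duality, $\ell_j^{-1}|_{V_0}$ is bounded. It follows that the sets $\psi_j\alpha_j'^{-1}O$ contain a fixed neighborhood of $o$. So $y\in m_jO\subset\pr(\Omega)$ for large $j$.
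\end{proof}

\begin{prop}\label{prop:regular}
If $b$ is regular, then $\fr(b)\in\Lambda$. Consequently, every point of $\partial\Omega$ lies in $M_\fr$ for some $\fr\in\Lambda$.
\end{prop}
\begin{proof}
We normalize as in Lemma~\ref{lem:hull} and let $D=\lim a_{t_j}^{-1}\Omega$ be as in Theorem~\ref{thm:five}. By \eqref{eq:dyn},
\[\pr(D)\subset\ol\Omega\qquad\text{and}\qquad s\pi_-(\Omega)\subset\ol D.\]
By the second inclusion and Lemma~\ref{lem:photon}(a), we have $D^\circ\subset\check M^+$, and $\pi_-(\Omega)$ is transverse to $\pi_+(D^\circ)$. By \eqref{eq:open}, it is transverse to the closure of this set.

Since $D\subset V\subset M^+$, Lemma~\ref{lem:proj} applies to $D$. It shows that the connected set $\pi_-(\Omega)$ does not meet the boundary of $\pr(D)$. Both $\pi_-(\Omega)$ and $\pr(D)$ contain $o$, because $te\in\Omega$ for small $t>0$ and $e\in D$. Hence
\[\pi_-(\Omega)\subset\pr(D)\subset\ol\Omega.\]
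This proves $\fr(b)\in\Lambda$. The last statement follows because the regular points are dense and $\Lambda$ is compact.
\end{proof}

\begin{prop}\label{prop:persp}
If $\fr,\fr'\in\Lambda$ are opposite, then $\pi_\fr(F_{\fr'})=F_\fr$.
\end{prop}
\begin{proof}
By symmetry, it suffices to prove one inclusion. For $(\fr,\fr')=(\fr_+,\fr_-)$, it reads $F_{\fr_-}\subset\pr(\Omega)$.

Since $F_{\fr_-}\subset\ol\Omega\cap M_-$, we have $F_{\fr_-}\subset\ol{\pr(\Omega)}$. By \eqref{eq:dualface}, the set $\pr(\Omega)$ is transverse to the open set $\pi_+(\Omega^\circ)$. Two applications of \eqref{eq:open} show that the open set $F_{\fr_-}$ is transverse to $\ol{\pi_+(\Omega^\circ)}$. By Lemma~\ref{lem:proj}, it contains no boundary point of $\pr(\Omega)$.
\end{proof}

\subsection{Slices along photons}\label{sec:slices}

In this section we fix an element of $\Lambda$ and move it to $\fr_+$. By \eqref{eq:dualface}, we may also assume that $\xi_0\in\Omega^*$, that is, $\Omega\subset V$. These normalizations are preserved by $\exp(V)$ and $\exp(U)$.

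Let $F:=\pr(\Omega)$, and let $\cB\subset V_1\oplus V_0$ be the image of $\Omega$ under the projection along $V_2$. It is open and connected. For $p\in\cB$, we consider the closed set
\[\Gamma_p:=\{z\in V_2:(z,p)\notin\Omega\}.\]
It is neither empty nor all of $V_2$, so that $\partial\Gamma_p\neq\emptyset$.

\begin{definition}
Let $b=(z,p)\in\partial\Omega$ with $p\in\cB$. We call $u\in U$ a \emph{slope} at $b$ if $\exp(b)\exp(u)\fr_-\in\Lambda$. We put $\lambda_u(w,y):=[u,w]-\frac12[u,[u,y]]$.
\end{definition}

If $u$ is a slope at $b$, then we can apply $\exp(-u)\exp(-b)$ to achieve $b=o$ and $u=0$. We call this \emph{normalizing at $(b,u)$}. It subtracts $u$ from the slopes at all points over $p$.

\begin{lem}\label{lem:slope}
Let $b=(z,p)\in\partial\Omega$ with $p\in\cB$.
\begin{enumerate}
\item[\rm(a)] There is a slope at $b$. If $u_j$ are slopes at points $b_j\to b$, then a subsequence converges to a slope at $b$.
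\item[\rm(b)] If $b=o$ and $0$ is a slope at $b$, then $o\in F=F_{\fr_-}$, and $\xi_\eta\in\Omega^*$ for all $\eta$ in a non-empty open subset of $V_0^-$.
\item[\rm(c)] If $u$ is a slope at $b$, then $\Omega$ avoids the graph of a smooth map $\varphi$, defined near $p$, with $\varphi(p)=z$ and $d\varphi(p)=\lambda_u$.
\item[\rm(d)] If $b$ is regular, then $z\in\partial\Gamma_p$, and the only slope $u$ at $b$ is given by $\fr(b)=\exp(b)\exp(u)\fr_-$.
\end{enumerate}
Moreover, if $p_j\to p$ in $\cB$, then every point of $\Gamma_p$ is a limit of points of $\Gamma_{p_j}$, and every point of $\partial\Gamma_p$ is a limit of points of $\partial\Gamma_{p_j}$.
\end{lem}
\begin{proof}
We may assume that $b=o$. Choose $\zeta\in V_2\cap\Omega$.

(a) Let $\fr\in\Lambda$ be any element with $o\in M_\fr$, that is, $\fr\subset V^-$. Such elements exist by Proposition~\ref{prop:regular}. Since $\zeta\in M^\fr$, we have $(\ad\zeta)^2\fr\neq\{0\}$. So $\fr$ has a non-zero component in $\g_{-2}$. The Bruhat decomposition of $L$ now shows that $\fr$ lies in the open cell $\exp(U)\fr_-$ of $L\fr_-$. Both claims follow, the second one by the compactness of $\Lambda$.

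(b) We have $\pi_-(\zeta)=o$, and $F_{\fr_-}=F$ by Proposition~\ref{prop:persp}. The open subset $\pi_-(\Omega^\circ)$ of $\check M_-$ lies in $\Omega^*$. It consists of points $\xi_\eta$ by Lemma~\ref{lem:photon}(c).

(c) By (b) and Lemma~\ref{lem:photon}(d), there is $\xi\in\Omega^*$ such that $Z_\xi$ is smooth at $b$ with the tangent space $\exp(u)(V_1\oplus V_0)$. By \eqref{eq:action}, this space is the graph of $\lambda_u$.

(d) The conormal space of this $Z_\xi$ is $\exp(u)\fr_-$, and it equals $\fr(b)$ by Lemma~\ref{lem:hull}. In particular, $\nu$ does not vanish on $V_2$. Hence $z\in\partial\Gamma_p$.

For the last statement, a point of $\Gamma_p$ gives either an exterior point of $\Omega$ or a boundary point, to which (c) applies. This proves the first half. The second half follows from the first one because $\Omega$ is open.
\end{proof}

\begin{lem}\label{lem:transport}
Let $p(t)$, $0\leq t\leq1$, be an affine segment in $\cB$, and let $\sigma:[0,1]\to V_2$ be bounded and measurable. Suppose that, for every $t$ and every $z\in\partial\Gamma_{p(t)}$, there is a slope $u$ at $(z,p(t))$ with $\lambda_u(\dot p)=\sigma(t)$. Then
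\[\Gamma_{p(1)}=\Gamma_{p(0)}+\int_0^1\sigma(t)\,dt.\]
\end{lem}
\begin{proof}
For $z_0\in V_2$, put $z(t):=z_0+\int_0^t\sigma$ and $\rho(t):=\dist(z(t),\Gamma_{p(t)})$. The function $\rho$ is continuous, by the last statement of Lemma~\ref{lem:slope} and because $\Omega$ is open.

Suppose that $\rho(t)>0$. We apply Lemma~\ref{lem:slope}(c) at a point of $\Gamma_{p(t)}$ which is nearest to $z(t)$ and obtain
\[\rho(t')\leq|z(t')-\varphi(p(t'))|\leq\rho(t)+\Bigl|\int_t^{t'}(\sigma(\tau)-\sigma(t))\,d\tau\Bigr|+o(|t'-t|).\]
This holds for $t'$ on both sides of $t$. The resulting bounds on the Dini derivatives show that $\rho$ is Lipschitz on each interval on which it is positive. Its derivative vanishes at every Lebesgue point of $\sigma$ at which it exists. Hence $\rho$ is constant on these intervals, and by continuity it is constant on $[0,1]$.
\end{proof}

Our aim is to show that the slope can be chosen independently of $z$. The first step is to compute the composition of three perspectivities.

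\begin{lem}\label{lem:holonomy}
Let $u$ and $u'$ be slopes at two different points over the same $p\in\cB$. Then $[u'-u,[u'-u,V_0]]=\{0\}$.
\end{lem}
\begin{proof}
We normalize at the first point, so that $u=0$ and the second point is some $\zeta\in V_2\setminus\{0\}$. With $g:=\exp(\zeta+u')$, the three spaces $\fr_+$, $\fr_-$ and $g\fr_-$ lie in $\Lambda$. By Proposition~\ref{prop:persp}, the faces of $\fr_-$ and $g\fr_-$ are $F$ and $gF$.

The map $\ad\zeta:V_1^-\to U$ is bijective. So there is $v\in V_1^-$ with $[v,\zeta]=u'$. Put $\eta:=\frac12[v,u']\in V_0^-$. Then $\exp(v)\zeta=\zeta+u'+\eta$ in $\g$, and the three summands commute. Hence
\[g=\exp(v)\exp(\zeta)\exp(-v)\exp(-\eta).\]
The element $\exp(v)$ fixes $\fr_-$ and every point of $M_-$. Therefore $g\fr_-=\exp(v)\exp(\zeta)\fr_-$ is opposite to $\fr_-$, and $\pi_-(gy)=\exp(-\eta)y$ for $y\in M_-$. Now Proposition~\ref{prop:persp} gives $\exp(-\eta)F=F$.

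The points of $\check M_+$ which are transverse to $F$ form a compact set containing $\xi_0$. Since $o\in F$, this set lies in the chart $\exp(V_0^-)\xi_0$. It is invariant under the translation by $\eta$, so that $\eta=0$.

It follows that $\exp(tv)\zeta=\zeta+tu'$ in $\g$ for all $t\in\R$. Dividing by $t$ and letting $t\to\infty$, we see that $u'\in\fr$ for some $\fr\in\cR$. Suppose that $u'\neq0$. Then $\fr=(\ad u')^2\g$ by \eqref{eq:inner}, so $\fr$ is invariant under $a_t$. The action of $a_t$ on $\fr$ is conformal and diagonalizable with positive eigenvalues, hence scalar. Thus $\fr\subset\g_1$, and $[u',[u',V_0]]\subset\fr\cap\g_2=\{0\}$.
\end{proof}

\begin{prop}\label{prop:common}
There is a locally bounded Borel map $\upsilon:\cB\to U$ such that $\upsilon(p)$ is a slope at $(z,p)$ for every $z\in\partial\Gamma_p$. If there is a regular point over $p$, then $\upsilon$ is continuous at $p$.
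\end{prop}
\begin{proof}
{\bf Step 1:} Let $b'=(z',p)$ be regular with slope $u'$, and let $u$ be a slope at another point $b$ over $p$. We claim that $u=u'$. We normalize at $(b,u)$, so that $b=o$ and $u=0$.

For small $y\in V_0$, we have $(0,y)\in\cB$, and $(0,0,y)\in F_{\fr_-}$ is a boundary point with slope $0$. By Lemma~\ref{lem:holonomy}, every slope $u''$ at another point over $(0,y)$ satisfies $\lambda_{u''}|_{V_0}=0$. So Lemma~\ref{lem:transport} applies with $\sigma=0$ and gives $\Gamma_{(0,y)}=\Gamma_{(0,0)}$. Since $z'\in\partial\Gamma_{(0,0)}$, we obtain $b'+y\in\partial\Omega$ for all small $y\in V_0$.

For each long root $\gamma$ of $V_0$, the closure of $b'+\g^\gamma$ is a photon. By Corollary~\ref{cor:flat}, it lies in $M_{\fr(b')}=\exp(b')\exp(u')M_-$. This means that $\exp(-u')\g^\gamma\subset V_0$, that is, $[u',\g^\gamma]=\{0\}$. Lemma~\ref{lem:peirce}(b) shows that $u'=0$.

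{\bf Step 2:} Let $\Sigma(p)$ be the set of all $u\in U$ which are slopes at $(z,p)$ for every $z\in\partial\Gamma_p$. By Step 1 and Lemma~\ref{lem:slope}(d), $\Sigma(p)$ is a single point whenever there is a regular point over $p$. Such $p$ are dense in $\cB$.

Let $p_j\to p$ and $u_j\in\Sigma(p_j)$. By Lemma~\ref{lem:slope}(a) and the last statement of that lemma, a subsequence of $(u_j)$ converges to an element of $\Sigma(p)$. Hence all $\Sigma(p)$ are non-empty and compact, and they depend upper semicontinuously on $p$. We let $\upsilon(p)$ be the lexicographic minimum of $\Sigma(p)$ with respect to a basis of $U$.
\end{proof}

\begin{thm}\label{thm:root}
For every $\fr\in\Lambda$, the space $\fh\cap\fr$ is a hyperplane in $\fr$.
\end{thm}
\begin{proof}
{\bf Step 1:} Let $\fr=\fr_+$. By Proposition~\ref{prop:common} and Lemma~\ref{lem:transport},
\begin{equation}\label{eq:transport}
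\Gamma_{p(1)}=\Gamma_{p(0)}+\int_0^1\lambda_{\upsilon(p(t))}(\dot p)\,dt
\end{equation}
for every segment in $\cB$. Since $\cB$ is connected, all sets $\Gamma_p$ are translates of each other. So they have the same stabilizer $\widetilde T$ in the translation group $V_2$, and $\exp(\widetilde T)\subset H$. The identity component $T$ of $\widetilde T$ equals $\fh\cap\fr_+$, and $T\neq V_2$. We assume that $T$ has codimension at least $2$ and derive a contradiction.

{\bf Step 2:} Choose a regular point over $\cB$ and normalize at it. Then $0\in\Gamma_0$ and $\upsilon(0)=0$. The conormal $\nu$ is a functional on $V_2$ with
\begin{equation}\label{eq:sliceball}
\nu(z)\leq C|z|^2\qquad\text{for all small }z\in\Gamma_0.
\end{equation}
Since $T\subset\Gamma_0$, it follows that $\nu$ vanishes on $T$. By our assumption, there is another functional $\nu'$ which vanishes on $T$, is orthogonal to $\nu$, and has the same length. Let $J$ be the complex structure from Lemma~\ref{lem:clifford}(b).

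For $w$ in a small ball in $V_1$, we put
\[S(w):=\int_0^1[\upsilon(tw,0),w]\,dt.\]
Then $\Gamma_{(w,0)}=\Gamma_0+S(w)$ by \eqref{eq:transport}, and $S(w)=o(|w|)$ because $\upsilon$ is continuous at $0$.

By \eqref{eq:transport}, the integral of the 1-form $[\upsilon,dw]$ over the boundary of a triangle in the ball lies in $\widetilde T$. If the ball is small enough, then this integral is small, and so it lies in $T$. Therefore $\nu\circ S$ and $\nu'\circ S$ are Lipschitz, and their differentials are $\nu([\upsilon,\cdot])$ and $\nu'([\upsilon,\cdot])$ almost everywhere. Thus
\[d(\nu\circ S)=d(\nu'\circ S)\circ J.\]
These are the Cauchy--Riemann equations on $(V_1,J)$, so $\nu\circ S$ is harmonic. The differential of $q_\eta$ at $w$ is $[[\eta,w],\cdot]$, where $[\eta,w]\in U$. So the same argument shows that $\nu\circ q_\eta$ is harmonic.

{\bf Step 3:} By Lemma~\ref{lem:slope}(b) and Lemma~\ref{lem:photon}(d), there is a non-empty open set of $\eta\in V_0^-$ for which $q_\eta(w)\in\Gamma_{(w,0)}$ for small $w$. For these $\eta$, we have $q_\eta(w)-S(w)\in\Gamma_0$, and \eqref{eq:sliceball} gives
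\[\nu(q_\eta(w))-\nu(S(w))\leq o(|w|^2).\]
Let $S_2$ be the quadratic Taylor polynomial of $\nu\circ S$ at $0$. It has no constant or linear term. The quadratic form $\nu\circ q_\eta-S_2$ is harmonic and non-positive, so it vanishes.

Thus the linear map $\eta\mapsto\nu\circ q_\eta$ is constant on an open set, and hence it is zero. By polarization, $\nu([[\eta,w],w'])=0$ for all $\eta\in V_0^-$ and $w,w'\in V_1$. Lemma~\ref{lem:clifford}(a) then gives $[V_0^-,V_1]=\{0\}$, which contradicts Lemma~\ref{lem:peirce}(a).
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}\label{sec:proof}

We keep the setting of Section~\ref{sec:slices} and normalize at some boundary point over $\cB$. Then $\fr_\pm\in\Lambda$ and $0\in\cB$. Let $\fq$ be the orthogonal complement of $\fh$ with respect to $\kappa$. It is an $\fh$-module.

\begin{prop}\label{prop:symmetric}
We have $h\in\fh$, $\g=\fh\oplus\fq$, and $[\fq,\fq]\subset\fh$.
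\end{prop}
\begin{proof}
{\bf Step 1:} Since $k\geq2$, Theorem~\ref{thm:root} provides a unit vector $X\in\fh\cap\g_2$. If $\theta Z\in\fh\cap\g_{-2}$, then $Z\in\fh$ by Lemma~\ref{lem:clifford}(c). Comparing dimensions, we get $\theta(\fh\cap\g_{-2})=\fh\cap\g_2$. In particular, $h=-[X,\theta X]\in\fh$.

So $\fh=\bigoplus\fh_j$ and $\fq=\bigoplus\fq_j$ are graded by $h$, and the element $\exp(X)\exp(\theta X)\exp(X)\in H$ reverses the grading. Let $e\in\g_2$ be a unit vector orthogonal to $\fh_2$, and put $f:=-\theta e$. Then $[e,f]=h$, $\fq_2=\R e$ and $\fq_{-2}=\R f$.

{\bf Step 2:} For every small $w\in V_1$, there is a boundary point $(z,w,0)$ over $\cB$ with some slope $u$. Let $g:=\exp(z+w)\exp(u)\in N$. Then $g\fr_+=\fr_+$ and $g\fr_-$ lie in $\Lambda$. Step 1, applied to $g^{-1}\Omega$, shows that $gh\in\fh$. The $\g_1$-component of $gh$ is $-(w+u)$. Hence
\[\dim\fh_1\geq\dim V_1=\tfrac12\dim\g_1.\]
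On the other hand, $[\fh_1,\fh_1]\subset\fh_2$. So $\fh_1$ is isotropic for the symplectic form $\kappa([\cdot,\cdot],f)$, and therefore it is Lagrangian. The space $\fh_{-1}$ has the same dimension. It follows that
\[\fq_1=[\fh_{-1},e]\qquad\text{and}\qquad\fq_{-1}=[\fh_1,f],\]
because the right hand sides are contained in $\fq$ and have the correct dimension.

{\bf Step 3:} We claim that $\fh_1\cap\fq_1=\{0\}$. Let $v\in\fh_{-1}$ with $[e,v]\in\fh$. Since $0\in\cB$ and $\Omega$ is invariant under $\exp(\fh_2)$, some point $te$ lies in $\Omega$. As $v\in\g_{-1}\subset\fp_o$, the nilpotent element $\exp(te)v=v+t[e,v]$ of $\fh$ lies in the isotropy algebra of this point. Stabilizers in $H$ are compact by Theorem~\ref{thm:zimmer}, so $v=0$. Thus $\g_1=\fh_1\oplus\fq_1$. Reversing the grading gives $\g_{-1}=\fh_{-1}\oplus\fq_{-1}$.

{\bf Step 4:} Consider the $\fh$-submodule
\[\fc:=\{Y\in\fq:[Y,\fq]\subset\fh\}.\]
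We have $[e,\fq_{-2}]=\R h$, $[e,\fq_{-1}]=\fh_1$ and $[e,\fq_1\oplus\fq_2]=\{0\}$. For $Y\in\fq_0$, we have $\kappa([e,Y],f)=-\kappa(Y,h)=0$, so that $[e,Y]\in\fh_2$. Hence $e\in\fc$, and in the same way $f\in\fc$. By Step 2, $\fc$ contains $\fq_{\pm1}$.

By Step 3, the subalgebra $\fh+\fc$ contains $\g_{\pm1}$ and $\g_{\pm2}$. These spaces generate a non-zero ideal, so $\fh+\fc=\g$. Since $\dim\fq=\dim\g-\dim\fh$, we conclude that $\fc=\fq$ and that the sum is direct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:symmetric}, $\fh=\g^\sigma$ for an involutive automorphism $\sigma$ of $\g$. We use the following consequence of \cite[Thm.\ 1]{Ma79}: for every parabolic subalgebra, there is a Cartan involution $\theta'$ commuting with $\sigma$ such that the parabolic subalgebra contains a $\sigma$-invariant maximal abelian subspace $\fa'$ of $\g^{-\theta'}$.

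We apply this to the isotropy algebra of a point of $\Omega$. After a translation by $G$, this point is $o$ and $\theta'=\theta$. Then $E\in\fa'\subset\fl$. The stabilizer of $o$ in $H$ is compact, so $\fh\cap\fl^{-\theta}=\{0\}$. In particular, $\sigma=-1$ on $\fa'$, and $\sigma E=-E$.

Hence the involution $\tau:=\sigma\theta$ preserves the 3-grading, and it is the identity on $\fl^{-\theta}$. In all rows of Table~\ref{tab}, the space $\fl^{-\theta}$ generates $[\fl,\fl]\oplus\R E$, and this algebra acts irreducibly on the real vector space $V$. So $\tau|_V=\pm1$. As $\tau$ commutes with $\theta$, it has the same sign on $V^-$, and it is the identity on $\fl=[V,V^-]$.

The sign $+$ would give $\fh=\g^\theta$, which is impossible because $\fh$ contains a conjugate of $h$. So the sign is $-$, and $\fh$ is the algebra $\fh_*$ from \eqref{eq:hstar}. The orbit of $o$ under the identity component of $H$ is therefore $\DD$. It is open, and it is closed in $\Omega$ because the action is proper. Since $\Omega$ is connected, $\Omega=\DD$.
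\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The developing image is a proper domain on which the holonomy group acts cocompactly. By Theorem~\ref{thm:main}, it is a translate of $\DD$. By \cite[Thm.\ 1.2]{Zi18}, the developing map is a covering of its image. Since $\DD$ is simply connected, this covering is a diffeomorphism.
\end{proof}

\begin{thebibliography}{aaaaa}

\bibitem[Be60]{Be60} Benz\'ecri, J.-P., {\it Sur les vari\'et\'es localement affines et localement projectives}, Bull. Soc. Math. France {\bf 88} (1960), 229--332

\bibitem[Bo69]{Bo69} Bony, J.-M., {\it Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier {\bf 19:1} (1969), 277--304

\bibitem[CG24]{CG24} Chalumeau, A., and B. Galiay, {\it Proper almost-homogeneous domains of the Einstein universe}, arXiv:2407.18577

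\bibitem[Fr89]{Fr89} Frankel, S., {\it Complex geometry of convex domains that cover varieties}, Acta Math. {\bf 163} (1989), 109--149

\bibitem[Ga24]{Ga24} Galiay, B., {\it Rigidity of proper almost-homogeneous domains in positive flag manifolds}, arXiv:2407.18747

\bibitem[Ga26]{Ga26} Galiay, B., {\it Metric properties of domains in real-type Nagano spaces}, arXiv:2605.29320

\bibitem[KN64]{KN64} Kobayashi, S., and T. Nagano, {\it On filtered Lie algebras and geometric structures I}, J. Math. Mech. {\bf 13} (1964), 875--907

\bibitem[KO81]{KO81} Kobayashi, S., and T. Ochiai, {\it Holomorphic structures modeled after compact Hermitian symmetric spaces}, in ``Manifolds and Lie Groups,'' Progr. Math. {\bf 14}, Birkh\"auser, Boston, 1981

\bibitem[LZ19]{LZ19} van Limbeek, W., and A. Zimmer, {\it Rigidity of convex divisible domains in flag manifolds}, Geom. Topol. {\bf 23:1} (2019), 171--240

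\bibitem[Ma79]{Ma79} Matsuki, T., {\it The orbits of affine symmetric spaces under the action of minimal parabolic subgroups}, J. Math. Soc. Japan {\bf 31:2} (1979), 331--357

\bibitem[Na65]{Na65} Nagano, T., {\it Transformation groups on compact symmetric spaces}, Trans. Amer. Math. Soc. {\bf 118} (1965), 428--453

\bibitem[Oe20]{Oe20} Oeh, D., {\it Classification of 3-graded causal subalgebras of real simple Lie algebras}, arXiv:2001.03125

\bibitem[Ti74]{Ti74} Tits, J., ``Buildings of Spherical Type and Finite BN-Pairs,'' Lecture Notes in Math. {\bf 386}, Springer-Verlag, Berlin, 1974

\bibitem[Zi18]{Zi18} Zimmer, A., {\it Proper quasi-homogeneous domains in flag manifolds and geometric structures}, Ann. Inst. Fourier {\bf 68:6} (2018), 2635--2662

\end{thebibliography}
\end{document}
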